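\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Eg}[Th]{Example}

\def\bbC{\mathbb{C}}
\def\bbQ{\mathbb{Q}}
\def\bbR{\mathbb{R}}
\def\scD{\mathscr{D}}
\def\calN{\mathcal{N}}
\def\Vreg{V^{\mathrm{reg}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title[Walsh's theorem for reflection groups]{Walsh's Theorem for Finite Reflection Groups and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every finite real reflection group, the convolution defined by the Bessel functions of Dunkl theory freezes at a real point of the Weyl chamber when a constant multiplicity tends to infinity. This extends Walsh's theorem on the finite free convolution to all types, including $E_6$, $E_7$, $E_8$ and $H_4$. The proof rests on a positive semidefinite form that we extract from the Krein condition for finite buildings. As applications, we obtain the Stam and entropy power inequalities for all root systems.
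\end{abstract}

\keywords{Finite free convolution, Dunkl operators, Calogero--Moser system, Hecke algebras}

\maketitle

\section{Introduction}

The finite free convolution of two polynomials $\prod_i(z-a_i)$ and $\prod_i(z-b_i)$ of degree $d$ is
\[
\frac1{d!}\sum_{w\in\mathfrak S_d}\prod_{i=1}^d\,(z-a_i-b_{w(i)}).
\]
Walsh \cite{Wal22} proved in 1922 that it has real roots whenever the $a_i$ and $b_i$ are real. Through the work of Marcus, Spielman and Srivastava \cite{MSS22}, this theorem became the foundation of finite free probability.

Walsh's theorem belongs to the root system of type $A$. In the other classical types its role is played by the rectangular convolutions. These preserve nonnegative roots, by \cite{MSS22,GrM22} for integer parameters and by the recent preprint \cite{Rec26} for all real parameters greater than $-1$. Cuenca and McSwiggen \cite{CM26} have called for a theory of such convolutions for general root systems. The existing proofs use the geometry of zeros of polynomials, and we know of no published result for the exceptional groups.

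The candidate for a general convolution comes from Dunkl theory. Let $W$ be a finite reflection group on a Euclidean space $V$, with closed chamber $\overline C_+$. Let $\scD_\xi$ be its Dunkl operators with constant multiplicity $k>0$, and let $J_k(a,x)$ be its Bessel function. R\"osler \cite{Ros03a} conjectured a product formula
\begin{equation}\label{eq:product}
J_k(a,x)J_k(b,x)=\int_{\overline C_+}J_k(c,x)\,d\mu^k_{a,b}(c)\qquad(a,b\in V)
\end{equation}
with probability measures $\mu^k_{a,b}$. For a Weyl group and $k=1$, the measure describes the sum of two random elements of adjoint orbits in a compact Lie algebra. For every $k$, formula \eqref{eq:product} forces the integral of an invariant polynomial $f$ to be
\begin{equation}\label{eq:tau}
\tau_kf(a,b):=f(\scD)\big(J_k(a,\cdot)J_k(b,\cdot)\big)(0).
\end{equation}
Gorin and Marcus \cite{GoM20} showed that in type $A$ these moments converge, as $k\to\infty$, to the values of $f$ at the roots of the finite free convolution. Xu \cite{Xu23} proved the rectangular analogue. Our first main theorem treats all types.

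\begin{Thm}[Theorem \ref{th:walsh}]\label{ThmA}
Let $W$ be any finite real reflection group. For all $a,b\in V$ there is a unique point $a\boxplus b\in\overline C_+$ such that
\[
\lim_{k\to\infty}\tau_kf(a,b)=f(a\boxplus b)\qquad\text{for all }f\in\bbR[V]^W.
\]
\end{Thm}

A formal computation produces a complex point with this property (Proposition \ref{prop:cum}). The content of the theorem is that the point is real. In particular $\lim_k\tau_k$ preserves nonnegativity, which is the case $k=\infty$ of R\"osler's conjecture. We do not prove the conjecture for finite $k$, and we do not treat unequal multiplicities.

The main tool is a Hermitian form $Q$ attached to the tensor product of three Calogero--Moser Lax matrices. It is a matrix version of the contravariant form of Schechtman and Varchenko \cite{SV91}. As in the proof of the Shapiro conjecture by Mukhin, Tarasov and Varchenko \cite{MTV09}, reality is deduced from positivity of a form. We identify $Q$ with a leading term at $q=1$ of the element
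\[
\Omega(q)=\sum_{w\in W}q^{-2|w|}\,T_w\otimes T_w\otimes T_w
\]
of the tensor cube of the Hecke algebra, where $|w|$ is the length. Our second main theorem supplies the positivity.

\begin{Thm}[Theorems \ref{th:pos} and \ref{th:krein}]
If $W$ is a Weyl group, then $\Omega(q)$ is positive semidefinite for every real $q>1$. The form $Q$ is positive semidefinite for every finite real reflection group.
\end{Thm}

For a prime power $q$, the first assertion is the Krein condition for the flag variety over $\mathbb F_q$ (compare \cite{Hig75}). Perverse sheaves and a transcendence argument carry it from $q=2$ down to $q=1$. The non-crystallographic groups need a separate argument.

As an application, we extend the finite free information inequalities to all root systems. Let $N$ be the number of positive roots, and for $a\in\overline C_+$ put
\[
I(a)=\sum_{\alpha>0}\frac{|\alpha|^2}{\langle\alpha,a\rangle^2},\qquad
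\calN(a)=\prod_{\alpha>0}\langle\alpha,a\rangle^{2/N}.
\]

\begin{Thm}[Theorem \ref{th:info}]
For all $a,b\in\overline C_+$,
\[
\frac1{I(a\boxplus b)}\ge\frac1{I(a)}+\frac1{I(b)},\qquad
\calN(a\boxplus b)\ge\calN(a)+\calN(b).
\]
\end{Thm}

In type $A$ these inequalities were conjectured by Shlyakhtenko and by Gribinski. They were proved by Garza-Vargas, Srivastava and Stier \cite{GSS26}, whose method we adapt once Theorem \ref{ThmA} is available.

Section \ref{sec:pre} introduces the Lax matrices and the cumulants. Section \ref{sec:pos} constructs $Q$ and proves its positivity for Weyl groups. Section \ref{sec:real} deduces Theorem \ref{ThmA} and the inequalities. Section \ref{sec:H} proves positivity for $I_2(m)$, $H_3$ and $H_4$. Appendix \ref{app} shows that the rank of $\Omega(q)$ is constant for $q>1$.

\section{Preliminaries}\label{sec:pre}

\subsection*{Notations}
We assume $V^W=0$ and put $n=\dim V$. The inner product $\langle\cdot,\cdot\rangle$ is extended bilinearly to $V_\bbC$. Hermitian products are written $(\cdot,\cdot)$ and are linear in the first argument. Fix a reduced root system for $W$, with fundamental chamber $C_+$, and write $\alpha(x)=\langle\alpha,x\rangle$. Let $\Vreg\subset V_\bbC$ be the complement of the mirrors. Its points are called \emph{regular}. Put
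\[
\delta=\prod_{\alpha>0}\alpha,\qquad
\rho(x)=\nabla\log\delta(x)=\sum_{\alpha>0}\frac{\alpha}{\alpha(x)}.
\]
Since $\delta$ is harmonic, $|\rho(a)|^2=I(a)$.

Let $p_1,\dots,p_n$ be homogeneous generators of $\bbR[V]^W$. The map $p:V_\bbC\to\bbC^n$ is the quotient by $W$. It is proper, and it is a local isomorphism at regular points.

An \emph{axis} is a line $L\subset V$ that is an intersection of mirrors. For $n=1$ the only axis is $V$. We denote by $\ell$ a unit vector of $L$. The pointwise stabilizer $W_L$ is a reflection group of rank $n-1$ on $L^\perp$.

\subsection{Dunkl kernel and Lax matrices}
We recall the following facts from \cite{Ros03b}. The Dunkl operators
\[
\scD_\xi=\partial_\xi+k\sum_{\alpha>0}\frac{\alpha(\xi)}{\alpha(x)}(1-s_\alpha)
\]
commute. There is a unique entire function $E_k(a,x)$ with $E_k(a,0)=1$ and $\scD_\xi E_k(a,\cdot)=\langle a,\xi\rangle E_k(a,\cdot)$. It satisfies $E_k(a,x)=E_k(x,a)=E_k(wa,wx)$ and $E_k(ta,x)=E_k(a,tx)$. The Bessel function is $J_k(a,x)=|W|^{-1}\sum_wE_k(wa,x)$.

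On $\bbC[W]$, let $s_\alpha$ and $s'_\alpha$ denote left and right multiplication by the reflection. Let $X_\xi(a)$ be the diagonal operator $w\mapsto\langle wa,\xi\rangle w$. For $u\in W$ we have $uX_\xi(a)u^{-1}=X_{u\xi}(a)$. Define
\begin{align*}
\mathcal L_\xi(a,x)&=X_\xi(a)-\sum_{\alpha>0}\frac{\alpha(\xi)}{\alpha(x)}(1-s_\alpha),\\
\mathcal L'_\xi(a,x)&=X_x(\xi)-\sum_{\alpha>0}\frac{\alpha(\xi)}{\alpha(a)}(1-s'_\alpha).
\end{align*}
Up to scalar terms, these are the Lax matrices of the rational Calogero--Moser system \cite{BCS99}, or the Gaudin operators of \cite{BR17}. For a function of $(a,x)$ we write $\partial_\xi$ for the derivative in $x$ and $\partial'_\xi$ for the derivative in $a$. Consider the formal power series
\[
S_k(a,x)=\frac1k\log J_k(a,kx),\qquad
\psi_k(a,x)=\sum_{w\in W}\frac{E_k(wa,kx)}{J_k(a,kx)}\,w.
\]

\begin{Prop}\label{prop:lax}
As $k\to\infty$, the series $S_k$ and $\psi_k$ converge coefficientwise to functions $S$ and $\psi$ that are holomorphic on $\{|a||x|<\varepsilon\}$ for some $\varepsilon>0$. If $(a,x)$ lies in this domain and $a,x$ are regular, then
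\begin{enumerate}[\quad\rm(1)]
\item $\mathcal L_\xi\psi=(\partial_\xi S)\psi$ and $\mathcal L'_\xi\psi=(\partial'_\xi S)\psi$ for all $\xi$;
\item $\psi(a,x)$ is a unit of $\bbC[W]$.
\end{enumerate}
\end{Prop}

\begin{proof}
The eigenvalue equations of $E_k$ in its two variables read
\begin{equation}\label{eq:ric}
\mathcal L_\xi\psi_k=(\partial_\xi S_k)\psi_k+\tfrac1k\partial_\xi\psi_k,\qquad
\mathcal L'_\xi\psi_k=(\partial'_\xi S_k)\psi_k+\tfrac1k\partial'_\xi\psi_k.
\end{equation}
Let $Z=\sum_{\alpha>0}(1-s_\alpha)$. It is positive semidefinite, with kernel spanned by $\mathbf e=\sum_ww$. Denote the component of bidegree $(d,d)$ by a superscript $d$. Then $\psi_k^0=\mathbf e$, and $\psi_k^d\perp\mathbf e$ for $d>0$. Taking $\xi=x$ in the first equation gives
\[
\Big(Z+\frac dk\Big)\psi_k^d+dS_k^d\,\mathbf e
=X_x(a)\psi_k^{d-1}-\sum_{0<j<d}jS_k^j\psi_k^{d-j}.
\]
Since $Z$ is invertible on $\mathbf e^\perp$, the limits exist by induction on $d$. At $k=\infty$ this is the recursion for the Taylor series of the eigenvalue $\sum_ddS^d$ and the eigenvector $\psi$ of $X_x(a)-Z$ that deform $0$ and $\mathbf e$. The eigenvalue $0$ of $Z$ is simple, so these series converge for small $|a||x|$. Letting $k\to\infty$ in \eqref{eq:ric} proves (1).

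The function $S$ is invariant in each variable, and $\psi(a,ux)=u\psi(a,x)$. Let $g_w(y)$ be the coefficient of $w$ in $\psi(a,y)$, regarded as a function on the orbit $Wx$. It has mean $1$, so it is nonzero. By (1),
\[
\partial_\xi S(a,y)\,g_w(y)+\sum_{\alpha>0}\frac{\alpha(\xi)}{\alpha(y)}\big(g_w(y)-g_w(s_\alpha y)\big)=\langle wa,\xi\rangle g_w(y).
\]
For generic $\xi$, the $g_w$ are therefore eigenvectors of one operator with distinct eigenvalues, and the matrix $(g_w(ux))_{u,w}$ is invertible. (The same device is used for the trigonometric Lax matrix in \cite[\S4.1]{LSX23}.) Hence the elements $u\psi(a,x)$ span $\bbC[W]$, which proves (2).
\end{proof}

\subsection{Cumulants}
Near $x=0$ we can write $S(a,x)=\widehat S(a,p(x))$ with $\widehat S$ holomorphic. Define the \emph{cumulants}
\[
\kappa_j(a)=\frac{\partial\widehat S}{\partial p_j}(a,0),\qquad\kappa=(\kappa_1,\dots,\kappa_n).
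\]
Each $\kappa_j$ is a real invariant polynomial, homogeneous of the same degree as $p_j$. They play the role of the finite free cumulants of \cite{AP18}.

\begin{Prop}\label{prop:cum}\mbox{}
\begin{enumerate}[\quad\rm(1)]
\item The cumulants generate $\bbR[V]^W$.
\item Let $a,b\in V$, and choose $c\in V_\bbC$ with $\kappa(c)=\kappa(a)+\kappa(b)$. Then $\tau_kf(a,b)\to f(c)$ for every $f\in\bbR[V]^W$.
\item The derivative of $\kappa$ along the vector field $\rho$ is constant.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $f$ be homogeneous of degree $d$. Let $G_k$ be invariant power series without constant term that converge coefficientwise to $G$. Conjugation gives
\[
e^{-kG_k}\circ\tfrac1k\scD_\xi\circ e^{kG_k}\ \longrightarrow\
\overline{\scD}_\xi:=\partial_\xi G+\sum_{\alpha>0}\frac{\alpha(\xi)}{\alpha(x)}(1-s_\alpha).
\]
Hence $k^{-d}f(\scD)e^{kG_k}(0)$ tends to the constant term of $f(\overline\scD)1$. The operators $\overline\scD_\xi$ are linear over the invariants, so they act on $\bbC[V]/(p_1,\dots,p_n)$. In this quotient $\partial_\xi G=\sum_jg_j\partial_\xi p_j$, where $g_j=(\partial G/\partial p_j)(0)$. The limit is therefore a polynomial $P_f(g_1,\dots,g_n)$, with $P_f$ depending only on $f$.

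Taking $G_k=S_k(a,\cdot)$ gives $f(a)=P_f(\kappa(a))$, which proves (1). Taking $G_k=S_k(a,\cdot)+S_k(b,\cdot)$ gives
\[
\lim_k\tau_kf(a,b)=P_f\big(\kappa(a)+\kappa(b)\big)=f(c).
\]

Finally, in the variable $a$ we have $(\Delta+2k\partial'_\rho)e^{kS_k}=k^2\langle x,x\rangle e^{kS_k}$. In the limit,
\[
\langle\nabla_aS,\nabla_aS\rangle+2\partial'_\rho S=\langle x,x\rangle.
\]
Comparing the terms linear in $p(x)$ proves (3).
\end{proof}

\section{Positivity of the Contravariant Form}\label{sec:pos}

We embed $W$ diagonally in $W^3$. We write $*$ for the antilinear anti-involution of $\bbC[W^3]$ that inverts group elements. Put
\[
r_\alpha=1-s_\alpha^{(1)}-s_\alpha^{(2)}-s_\alpha^{(3)},\qquad
\Gamma_\xi(z)=\sum_{\alpha>0}\frac{\alpha(\xi)}{\alpha(z)}\,r_\alpha,
\]
where the superscript indicates the factor. Note that $\Gamma_\xi(z)^*=\Gamma_\xi(\bar z)$ for real $\xi$.

\begin{Prop}\label{prop:K}
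There is a unique way to attach to each $W$ a rational function $K:\Vreg\times\Vreg\to\bbC[W^3]$ so that $K=1$ for $n=0$ and, for $n>0$,
\begin{equation}\label{eq:rec}
y\otimes K(y,z)=\sum_{L}\ell\otimes\Gamma_\ell(z)K_L(y,z)\quad\text{in }V_\bbC\otimes\bbC[W^3].
\end{equation}
Here $L$ runs over the axes, and $K_L$ is the function attached to $W_L$, evaluated at the projections of $y,z$ to $L^\perp_\bbC$. Moreover,
\[
K(y,z)^*=K(\bar z,\bar y),\qquad wK(y,z)w^{-1}=K(wy,wz).
\]
\end{Prop}

The proof is given in Section \ref{sec:def}.

\begin{Def}[Contravariant form]
Let $M$ be a finite-dimensional unitary $W^3$-module. For finitely supported $W$-equivariant functions $\Phi,\Phi':\Vreg\to M$, define
\[
Q(\Phi,\Phi')=\sum_{y,z}\big(K(y,\bar z)\Phi(y),\Phi'(z)\big).
\]
\end{Def}

\begin{Th}\label{th:pos}
The Hermitian form $Q$ is positive semidefinite.
\end{Th}

This section proves the theorem for Weyl groups, and Section \ref{sec:H} treats the other groups.

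Using $K_L$ in place of $K$, we get a form $Q_L$ on $W_L$-equivariant functions. It is the pullback of the contravariant form of $W_L$ under summation along the fibers of $V_\bbC\to L_\bbC^\perp$, so the theorem applies to it as well. Suppose that the finitely supported function $\Phi_\eta$ depends linearly on $\eta\in V_\bbC$, and that $\Phi_{w\eta}(wy)=w\Phi_\eta(y)$. Then \eqref{eq:rec} gives
\begin{equation}\label{eq:expand}
Q\big(y\mapsto\Phi_y(y),\ \Phi'\big)=\sum_LQ_L(\Phi_\ell,\Gamma_\ell\Phi'),
\end{equation}
where $(\Gamma_\ell\Phi')(z)=\Gamma_\ell(z)\Phi'(z)$.

\begin{Eg}\label{eg:rank1}
Let $V=\bbR$. Then $K(y,z)=r_\alpha/(yz)$, and $Q(\Phi,\Phi)=(r_\alpha m,m)$ with $m=\sum_y\Phi(y)/y$. The operator $r_\alpha$ has eigenvalues $-2,0,2,4$. However, equivariance gives $s_\alpha m=-m$. On such vectors
\[
r_\alpha=4\pi_\alpha,\qquad\text{where }\pi_\alpha=\prod_{i=1}^3\frac{1-s_\alpha^{(i)}}2.
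\]
Thus $Q(\Phi,\Phi)=4\|\pi_\alpha m\|^2\ge0$.
\end{Eg}

\subsection{Deformations}\label{sec:def}
We obtain $K$ as the leading term of a matrix version of Varchenko's form on chambers. See \cite{Var93,DH99} for the scalar case.

\begin{Def}
A \emph{deformation} of $(W,M)$ is a matrix $B=(B(C,C'))$ indexed by chambers, whose entries lie in $\operatorname{End}M$ and are analytic in a real parameter $h$, such that
\begin{enumerate}[\quad\rm(B1)]
\item $B(C,C'')=B(C,C')B(C',C'')$ if $C'$ lies on a minimal gallery from $C$ to $C''$;
\item $B(C,C')=1-h\sum r_\alpha+O(h^2)$, summed over the mirrors separating $C$ and $C'$;
\item $B(C,C')^*=B(C',C)$ and $wB(C,C')w^{-1}=B(wC,wC')$.
\end{enumerate}
\end{Def}

Let $\mathcal H$ be the Hecke algebra of $W$ with parameter $q=e^{2h}$, and put $\widetilde T_w=e^{-h|w|}T_w$. Identify $\mathcal H$ with $\bbC[W]$ as a vector space by $\widetilde T_w\mapsto w$. For a simple reflection $s$, left multiplication by $\widetilde T_s$ is the symmetric operator $s+(e^h-e^{-h})P_s$. Here $P_s$ is the projection to the span of $\{w:sw<w\}$.

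\begin{Lemma}\label{lem:hecke}
The regular module $M=\bbC[W^3]$ has a deformation whose restriction to the $W$-invariant vectors of $\bigoplus_CM$ is unitarily equivalent to $\Omega(e^{2h})$.
\end{Lemma}

\begin{proof}
Let $\epsilon(\beta)=\pm1$ be the sign of a root $\beta$. The operator
\[
Y:w\mapsto\frac12\sum_{\beta>0}\epsilon(w\beta)\,ws_\beta
\]
is skew-symmetric. Only the root $\beta$ with $ws_\beta=sw$ contributes to $(sY-Ys)(w)$, and we find $sY-Ys=1-2P_s$. Hence $e^{-hY}\widetilde T_se^{hY}=s+h+O(h^2)$. Put
\[
\sigma_w=e^{-h|w|}\big(e^{-hY}\widetilde T_we^{hY}\big)^{\otimes3},\qquad
B(uC_+,u'C_+)=u\,\sigma_{u^{-1}u'}\,u'^{-1}.
\]
Conditions (B1) and (B3) are clear. We have $\sigma_s=s(1-hr_\alpha)+O(h^2)$ for $s=s_\alpha$. This gives (B2) for adjacent chambers, and (B1) gives it in general. The invariant vectors have the form $uC_+\mapsto um$, and $B$ acts on $m$ by $\sum_w\sigma_w$.
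\end{proof}

For a simplicial cone $P=\{\beta_1>0,\dots,\beta_n>0\}$, define
\[
v_y(P)=\frac{|\det(\beta_1,\dots,\beta_n)|}{\beta_1(y)\cdots\beta_n(y)}.
\]
This is the Laplace transform of the dual cone, so it is additive when $P$ is subdivided into simplicial cones \cite[Chapters 5 and 8]{Bar08}. We regard $v_y$ as a column vector indexed by chambers. A \emph{lift} of $v_y$ is a column $\widetilde v_y$ with entries in $\operatorname{End}M$, analytic in $h$, such that
\[
\widetilde v_y=v_y+O(h),\qquad B\widetilde v_y=O(h^n).
\]

Let $L$ be an axis, and let $A$ be a chamber of $W_L$, regarded as a subset of $V$. Denote by $A_\pm\subset A$ the chamber of $W$ whose closure contains $\pm\ell$. Then $B_L(A,A')=B(A_+,A'_+)$ is a deformation of $(W_L,M)$.

\begin{Lemma}\label{lem:lift}
Let $B$ be a deformation. Every $v_y$ with $y\in\Vreg$ has a lift, and
\[
K^B(y,z)=\lim_{h\to0}(2h)^{-n}\,\widetilde v_{\bar z}^{\,*}B\widetilde v_y
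\]
does not depend on the lifts. It satisfies \eqref{eq:rec} with $K^{B_L}$ in place of $K_L$.
\end{Lemma}

\begin{proof}
Suppose that lifts exist. Since $B$ is self-adjoint, either of the two lifts may be replaced by its value at $h=0$ without changing the limit. This proves independence. We prove the rest by induction on $n$, the case $n=0$ being trivial.

Let $\beta_1,\dots,\beta_n$ be a basis of roots. Let $\ell_i$ be the unit vector with $\beta_i(\ell_i)>0$ that is killed by the other $\beta_j$. Then
\begin{equation}\label{eq:edge}
y=\sum_i\frac{\beta_i(y)}{\beta_i(\ell_i)}\,\ell_i,\qquad
|\det(\beta_j)_j|=\beta_i(\ell_i)\,|\det(\beta_j)_{j\ne i}|.
\end{equation}
Applying this to the walls of each chamber gives
\begin{equation}\label{eq:v}
y\otimes v_y=\sum_L\ell\otimes g_L.
\end{equation}
Here $g_L(A_\pm)=\pm v_y^L(A)$, where $v^L_y$ is the vector attached to $W_L$, and $g_L$ vanishes on all other chambers.

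Choose a lift $\widetilde v^L_y$ for $B_L$, and write $B_L\widetilde v_y^L=(2h)^{n-1}F+O(h^n)$. Deform $g_L$ by setting
\[
\widetilde g_L(A_+)=\widetilde v^L_y(A),\qquad
\widetilde g_L(A_-)=-B(A_-,A_+)\,\widetilde v^L_y(A).
\]
Let $C\subset A'$ be a chamber of $W$. By (B1),
\begin{align*}
B(C,A_+)&=B(C,A'_+)B(A'_+,A_+),\\
B(C,A_-)B(A_-,A_+)&=B(C,A'_-)B(A'_-,A'_+)B(A'_+,A_+).
\end{align*}
Together with (B2), this yields
\begin{align*}
(B\widetilde g_L)(C)
&=\big(B(C,A'_+)-B(C,A'_-)B(A'_-,A'_+)\big)\,(B_L\widetilde v_y^L)(A')\\
&=(2h)^n\sum_{\alpha(\ell)>0,\ \alpha(C)>0}r_\alpha\,F(A')+O(h^{n+1}),
\end{align*}
where $\alpha$ runs over roots of both signs. In particular $B\widetilde g_L=O(h^n)$. By \eqref{eq:v}, whenever $\langle\eta,y\rangle\ne0$, the column $\langle\eta,y\rangle^{-1}\sum_L\langle\eta,\ell\rangle\widetilde g_L$ is a lift of $v_y$.

If $\alpha(\ell)>0$, then $A'\cap\{\alpha>0\}$ is a simplicial cone. Additivity gives
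\[
\sum_{C\subset A',\ \alpha(C)>0}v_z(C)=\frac{\alpha(\ell)}{\alpha(z)}\,v^L_z(A').
\]
Therefore
\[
\lim_{h\to0}(2h)^{-n}\sum_Cv_z(C)\,(B\widetilde g_L)(C)=\Gamma_\ell(z)\sum_{A'}v_z^L(A')F(A')=\Gamma_\ell(z)K^{B_L}(y,z).
\]
This proves \eqref{eq:rec} after pairing with any $\eta$ such that $\langle\eta,y\rangle\neq0$. Such $\eta$ span $V_\bbC$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:K}]
Uniqueness is clear, and it implies equivariance. We show by induction on $n$ that $K$ exists and acts by $K^B$ for every deformation $B$. By Lemma \ref{lem:lift} and the induction hypothesis, the right side of \eqref{eq:rec} acts by $y\otimes K^B(y,z)$. Since the faithful module $\bbC[W^3]$ has a deformation, both claims follow. The identity $K(y,z)^*=K(\bar z,\bar y)$ is evident for $K^B$.
\end{proof}

We also need to know that $Q$ does not vanish on any orbit.

\begin{Lemma}\label{lem:nonzero}
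Let $M=\bbC[W^3]$ and $x\in\Vreg$. Let $\Phi_1$ be the function supported on $Wx$ with $\Phi_1(wx)=(w,w,w)$. Then $Q(\Phi_1,\Phi_1)>0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:rec}, $K(y,z)$ is a linear combination of products $r_{\beta_1}\cdots r_{\beta_n}$ with linearly independent $\beta_i$. Such a product expands into terms $\pm(w_1,w_2,w_3)$, where $w_1,w_2,w_3$ are products of the reflections in three disjoint subsets of $\{\beta_i\}$. The image of $w_j-1$ is the span of the $j$-th subset. Hence $w_1=w_2=w_3$ only if all three subsets are empty.

It follows that the only diagonal element occurring in $K(y,z)$ is the identity. Its coefficient satisfies \eqref{eq:rec} with every $r_\alpha$ replaced by $1$. By \eqref{eq:edge}, this recursion is solved by
\[
d(y,z)=\sum_{\{\beta_1,\dots,\beta_n\}}\frac{\det(\beta_1,\dots,\beta_n)^2}{\prod_i\beta_i(y)\beta_i(z)},
\]
summed over bases of positive roots. Thus $Q(\Phi_1,\Phi_1)=|W|\,d(x,\bar x)>0$.
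\end{proof}

\subsection{Proof of Theorem \ref{th:pos} for Weyl groups}
We let $\Omega(q)$ act on $\mathcal H^{\otimes3}$ by left multiplication. It is self-adjoint. The next statement is proved in Appendix \ref{app}.

\begin{Prop}\label{prop:rank}
If $W$ is a Weyl group, the rank of $\Omega(q)$ is constant for $q\in(1,\infty)$.
\end{Prop}

\begin{Th}\label{th:krein}
If $W$ is a Weyl group, then $\Omega(q)$ is positive semidefinite for every real $q>1$.
\end{Th}

\begin{proof}
A continuous family of Hermitian matrices of constant rank has constant signature. So it suffices to treat one prime power $q$.

Let $\mathcal B$ be the set of $\mathbb F_q$-points of the flag variety of a split group with Weyl group $W$. Then $\mathcal H$ has a $*$-representation on $\bbC[\mathcal B]$, in which $T_w$ is the adjacency matrix of relative position $w$. Let $\omega=\sum_{b\in\mathcal B}b\otimes b\otimes b$. A pair of flags has exactly one relative position, and $|\mathcal B|q^{|w|}$ pairs have position $w$. Hence
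\[
\big((\widetilde T_u\otimes\widetilde T_v\otimes\widetilde T_w)\,\omega,\omega\big)=
\begin{cases}|\mathcal B|\,q^{-|w|/2},&u=v=w,\\0,&\text{otherwise}.\end{cases}
\]
Let $\tr$ be the trace on $\mathcal H^{\otimes3}$ that takes the coefficient of the identity. Since $\Omega=\sum_wq^{-|w|/2}\widetilde T_w^{\otimes3}$, the formula says that $(U\omega,\omega)=|\mathcal B|\tr(\Omega U)$ for all $U\in\mathcal H^{\otimes3}$. Therefore
\[
(\Omega U,U)=\tr(\Omega UU^*)=|\mathcal B|^{-1}\|U^*\omega\|^2\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pos} for Weyl groups]
Every irreducible module is an orthogonal summand of the regular one, so we may assume $M=\bbC[W^3]$. Take $B$ from Lemma \ref{lem:hecke}, and put $F=\sum_y\widetilde v_y\Phi(y)\in\bigoplus_CM$. Then $BF=O(h^n)$ and
\[
(BF,F)=(2h)^nQ(\Phi,\Phi)+O(h^{n+1}).
\]
At $h=0$ the vector $F$ is $W$-invariant. Averaging over $W$ therefore changes $F$ by a vector $F'=O(h)$ with $BF'=O(h^n)$, and the last formula remains true. After averaging, $(BF,F)\ge0$ for $h>0$ by Theorem \ref{th:krein}. Divide by $(2h)^n$ and let $h\to0^+$.
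\end{proof}

\section{Reality of the Finite Free Convolution}\label{sec:real}

In this section $W$ is arbitrary. By Proposition \ref{prop:cum}, the following statement implies Theorem \ref{ThmA}.

\begin{Th}\label{th:walsh}
For all $a,b\in V$ there is a unique $a\boxplus b\in\overline C_+$ such that
\[
\kappa(a\boxplus b)=\kappa(a)+\kappa(b).
\]
In particular, $\boxplus$ makes $\overline C_+$ a commutative topological monoid with unit $0$.
\end{Th}

\begin{Eg}
Let $W=I_2(m)$, with $m\ge3$, act on $V=\bbC$. By Proposition \ref{prop:cum}(3), the cumulants are proportional to $|z|^2$ and $\operatorname{Re}z^m$. The theorem reduces to the inequality $|a|^m+|b|^m\le(|a|^2+|b|^2)^{m/2}$.
\end{Eg}

\subsection{An inequality for imaginary parts}
The next proposition is modeled on the classical electrostatic proof that equilibrium points in the field of positive charges on the real line are real.

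\begin{Prop}\label{prop:key}
Let $a,b\in V$ and $c,x\in V_\bbC$ be regular, with $\max(|a|,|b|,|c|)\,|x|<\varepsilon$. Assume that
\begin{equation}\label{eq:add}
\partial_\eta S(c,x)=\partial_\eta S(a,x)+\partial_\eta S(b,x)\qquad\text{for all }\eta.
\end{equation}
Then $\im\partial'_\xi S(c,x)\ge0$ for $\xi=\im c$.
\end{Prop}

\begin{proof}
Let $\psi^-$ be the image of $\psi$ under the automorphism $w\mapsto\sgn(w)w$ of $\bbC[W]$. Put
\[
\phi=\psi(a,x)\otimes\psi(b,x)\otimes\psi^-(c,x)\in M=\bbC[W^3].
\]
For $m\in M$, let $\Phi_m$ be the equivariant function supported on $Wx$ with $\Phi_m(x)=m$. Write $\Phi=\Phi_\phi$.

\medbreak\noindent{\bf Step 1: $Q(\Phi,\Phi)>0$.}
The form $Q$ is positive semidefinite and is preserved by right multiplication by $W^3$. Hence $\{m:Q(\Phi_m,\Phi_m)=0\}$ is a right ideal. It is proper by Lemma \ref{lem:nonzero}, while $\phi$ is a unit by Proposition \ref{prop:lax}(2).

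\medbreak\noindent{\bf Step 2: two equations for $\Phi$.}
Define diagonal operators on $M$ by
\[
\Lambda_\eta=X^{(1)}_\eta(a)+X^{(2)}_\eta(b)-X^{(3)}_\eta(c),\qquad\Xi_\eta=X_\eta^{(3)}(\xi).
\]
The vector $\psi^-$ satisfies the equations of Proposition \ref{prop:lax}(1) with $s_\alpha,s'_\alpha$ replaced by $-s_\alpha,-s'_\alpha$. Add the first equation for the first two factors and subtract it for the third. The eigenvalues cancel by \eqref{eq:add}, and we get
\begin{equation}\label{eq:bethe}
\Gamma_\eta(y)\Phi(y)=\Lambda_\eta\Phi(y).
\end{equation}
The second equation for the third factor gives
\begin{equation}\label{eq:dual}
\Xi_y\Phi(y)=\Big(\partial'_\xi S(c,x)+\sum_{\alpha>0}\frac{\alpha(\xi)}{\alpha(c)}(1+s'_\alpha)\Big)\Phi(y),
\end{equation}
where $s'_\alpha$ now acts on the third factor. Both equations hold at $y=x$, and hence on $Wx$ by equivariance.

\medbreak\noindent{\bf Step 3: imaginary parts.}
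Apply \eqref{eq:expand} to the family $\Xi_\eta\Phi$. Using \eqref{eq:bethe} and \eqref{eq:dual}, we obtain
\begin{equation}\label{eq:virial}
\partial'_\xi S(c,x)\,Q(\Phi,\Phi)+\sum_{\alpha>0}\frac{\alpha(\xi)}{\alpha(c)}\,\nu_\alpha=\sum_LQ_L(\Xi_\ell\Phi,\Lambda_\ell\Phi),
\end{equation}
where $\nu_\alpha=Q((1+s'_\alpha)\Phi,\Phi)$. We have $\nu_\alpha\ge0$, because $s'_\alpha$ is an involution preserving $Q$.

Since $a$ and $b$ are real, $\Lambda_\ell=\Lambda^0_\ell-i\,\Xi_\ell$ with $\Lambda_\ell^0$ and $\Xi_\ell$ real and diagonal. These two operators commute with each other and with the left action of $W_L^3$. They are therefore self-adjoint for $Q_L$, and $Q_L(\Xi_\ell\Phi,\Lambda^0_\ell\Phi)$ is real. The imaginary part of \eqref{eq:virial} thus reads
\[
\im\partial'_\xi S(c,x)\cdot Q(\Phi,\Phi)=\sum_{\alpha>0}\frac{\alpha(\xi)^2}{|\alpha(c)|^2}\,\nu_\alpha+\sum_LQ_L(\Xi_\ell\Phi,\Xi_\ell\Phi).
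\]
The right side is nonnegative by Theorem \ref{th:pos}, and Step 1 finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:walsh}}

\begin{proof}
By Proposition \ref{prop:cum}(1), $\kappa$ maps $\overline C_+$ homeomorphically onto the closed set $\kappa(V)$. Choose $c_0\in V_\bbC$ with $\kappa(c_0)=\kappa(a)+\kappa(b)$. We must show that $c_0$ is real. The quantity $\delta(c_0)^2$ is a polynomial in $(a,b)$, and it equals $\delta(a)^2$ when $b=0$. By density, we may assume that $a,b,c_0$ are regular. Then $d\kappa$ is invertible at $c_0$.

By the implicit function theorem, for small $\zeta\in\bbC^n$ the equations
\[
\frac{\partial\widehat S}{\partial p_j}(c,\zeta)=\frac{\partial\widehat S}{\partial p_j}(a,\zeta)+\frac{\partial\widehat S}{\partial p_j}(b,\zeta)\qquad(1\le j\le n)
\]
have a holomorphic solution $c=c(\zeta)$ with $c(0)=c_0$. Equation \eqref{eq:add} then holds whenever $p(x)=\zeta$.

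Suppose that $\xi_0=\im c_0\ne0$. Then $\lambda(\zeta)=\sum_j\zeta_j\,d\kappa_j|_{c_0}(\xi_0)$ is a nonzero complex linear form. Choose $\zeta\in p(\Vreg)$ with $\im\lambda(\zeta)<0$. For small $t>0$, we have $t\zeta=p(x_t)$ with $x_t$ regular, and $c_t=c(t\zeta)$ is regular. Put $\xi_t=\im c_t$. Since $\widehat S(\cdot,0)=0$,
\[
\im\partial'_{\xi_t}S(c_t,x_t)=t\im\lambda(\zeta)+O(t^2)<0.
\]
This contradicts Proposition \ref{prop:key}.
\end{proof}

\subsection{Information inequalities}
We extend $1/I$ by zero to the walls, so that it is continuous on $\overline C_+$.

\begin{Th}\label{th:info}
For $a,b,a',b'\in\overline C_+$, the following hold.
\begin{enumerate}[\quad\rm(1)]
\item $a\boxplus b$ lies in the convex hull of $W(a+b)$.
\item $|a\boxplus b-a'\boxplus b'|^2\le|a-a'|^2+|b-b'|^2$.
\item $1/I(a\boxplus b)\ge1/I(a)+1/I(b)$.
\item $\calN(a\boxplus b)\ge\calN(a)+\calN(b)$.
\end{enumerate}
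\end{Th}

\begin{proof}
Write $\gamma(z)=a\boxplus b$ for $z=(a,b)\in V\times V$. The squared norm is a linear combination of the quadratic cumulants, so $|\gamma(z)|=|z|$. For $y\in\overline C_+$, the product $\prod_w(t-\langle wy,\gamma(z)\rangle)$ is a homogeneous polynomial in $(t,z)$. It is hyperbolic in $t$ by Theorem \ref{th:walsh}. By G\aa rding's theorem \cite{Gar59}, its largest root $\langle y,\gamma(z)\rangle$ is a sublinear function of $z$. Writing $z=(a,0)+(0,b)$ gives $\langle y,a\boxplus b\rangle\le\langle y,a+b\rangle$, which is (1).

Fix $z\ne0$. The convex function $z'\mapsto\langle\gamma(z),\gamma(z')\rangle$ is at most $|z||z'|$, with equality at $z'=z$. Its subgradient there is therefore $z$. Hence $\langle\gamma(z),\gamma(z')\rangle\ge\langle z,z'\rangle$, which is (2).

For (3) and (4) we may assume, by continuity, that $a$, $b$ and $c=a\boxplus b$ are regular. By Proposition \ref{prop:cum}(3), the differential of $\gamma$ sends $(\lambda\rho(a),\mu\rho(b))$ to $(\lambda+\mu)\rho(c)$. Thus (2) gives
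\begin{equation}\label{eq:stam}
(\lambda+\mu)^2I(c)\le\lambda^2I(a)+\mu^2I(b).
\end{equation}
The choice $\lambda=1/I(a)$, $\mu=1/I(b)$ proves (3).

Let $o\in C_+$ maximize $\log\delta(x)-|x|^2/2$. Then $\rho(o)=o$, so $\sqrt{2t}\,o$ is an integral curve of $\rho$. By Proposition \ref{prop:cum}(3) and (3), the point $a_t=a\boxplus\sqrt{2t}\,o$ is regular and traces the integral curve of $\rho$ through $a$. Moreover $a_s\boxplus b_t=c_{s+t}$, and $a_t/\sqrt{2t}\to o$ as $t\to\infty$.

Let $s$ and $t$ evolve from $0$ according to $\dot s=\calN(a_s)$ and $\dot t=\calN(b_t)$. These speeds are positive, increasing and of linear growth, so $s$ and $t$ exist for all time and tend to infinity. The logarithmic derivative of $\calN(c_{s+t})/(\calN(a_s)+\calN(b_t))$ is
\[
\frac2N\Big((\dot s+\dot t)\,I(c_{s+t})-\frac{\dot s^2I(a_s)+\dot t^2I(b_t)}{\dot s+\dot t}\Big).
\]
This is nonpositive by \eqref{eq:stam}. The ratio tends to $1$, so its initial value is at least $1$. This proves (4).
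\end{proof}

\section{Computation for Non-crystallographic Types}\label{sec:H}

We complete the proof of Theorem \ref{th:pos} by induction on the rank. Thus every $Q_L$ is positive semidefinite. We may take $M=\chi_1\otimes\chi_2\otimes\chi_3$ with irreducible $\chi_i$. The central element $\sum_{\alpha>0}r_\alpha$ acts on $M$ by
\[
r(M)=N-\sum_{i=1}^3\sum_{\alpha>0}\frac{\chi_i(s_\alpha)}{\chi_i(1)}.
\]
Call a module \emph{null} if its form $Q$ vanishes. Given $\Phi$, put
\[
\theta(y)=\sum_zK(z,y)\Phi(z),\qquad
\theta_\ell(y)=\sum_zK_L(z,y)\Gamma_\ell(z)\Phi(z).
\]
The function $\theta$ is equivariant and homogeneous of degree $-n$. Since $Q(\Phi,\Phi')=\sum_y(\theta(\bar y),\Phi'(y))$, it vanishes exactly when $\Phi$ is in the radical of $Q$. The same holds for $\theta_\ell$, $\Gamma_\ell\Phi$ and $Q_L$. The adjoint of \eqref{eq:rec} and equivariance give
\begin{equation}\label{eq:theta}
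y\otimes\theta(y)=\sum_L\ell\otimes\theta_\ell(y),\qquad\theta_{w\ell}(wy)=w\,\theta_\ell(y).
\end{equation}

\begin{Lemma}\label{lem:red}\mbox{}
\begin{enumerate}[\quad\rm(1)]
\item If $r(M)>0$, then $Q\ge0$. If $r(M)=0$, then $M$ is null.
\item If $M$ is null for every $W_L$, then it is null. If some $\chi_i$ is trivial, then $M$ is null.
\item If $W=W'\times W''$, then $Q$ is the tensor product of the forms of the two factors.
\end{enumerate}
\end{Lemma}

\begin{proof}
Apply \eqref{eq:expand} to the family $\Gamma_\eta\Phi$. This gives
\[
r(M)\,Q(\Phi,\Phi)=\sum_LQ_L(\Gamma_\ell\Phi,\Gamma_\ell\Phi)\ge0.
\]
If $r(M)=0$, then all $\theta_\ell$ vanish, and so does $\theta$ by \eqref{eq:theta}. This proves (1). The first assertion of (2) also follows from \eqref{eq:theta}, and the second follows by induction from Example \ref{eg:rank1}. For (3), project the first tensor factor of \eqref{eq:rec} to the reflection representation of $W'$. By induction $K=K'\otimes K''$.
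\end{proof}

It therefore suffices to show, for $I_2(m)$, $H_3$ and $H_4$, that $M$ is null whenever $r(M)<0$ and no $\chi_i$ is trivial. The character tables can be found in \cite{GP00}. We will use the following consequence of (2) and (3):
\begin{equation}\label{eq:reducible}
\parbox{0.82\textwidth}{if $\chi_1$ is $V$ or a Galois conjugate of $V$, then $M$ is null for every reducible parabolic subgroup $W'\times W''$.}
\end{equation}
Indeed, each constituent of the restriction of $\chi_1$ is trivial on $W'$ or on $W''$.

\subsection{Type $I_2(m)$}
Every nontrivial irreducible character has $\sum_{\alpha>0}\chi(s_\alpha)\le0$. Hence $r(M)>0$ when no $\chi_i$ is trivial, and Theorem \ref{th:pos} holds. For type $H_4$ we need a finer statement.

\begin{Lemma}\label{lem:dih}\mbox{}
\begin{enumerate}[\quad\rm(1)]
\item For $I_2(3)$, the module $M$ is null if $\chi_1\ne\sgn$ and $\chi_2\ne\sgn$.
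\item For $I_2(5)$, if no $\chi_i$ is $\sgn$, then $M$ is null unless $\chi_1=\chi_2=\chi_3$ has dimension $2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that no $\chi_i$ is trivial. Then $\dim\pi_\alpha M=1$. For $m=3$, the square of the two-dimensional character contains every irreducible character. For $m=5$, the square of each two-dimensional character contains the other one. So in the cases claimed to be null, $M$ contains a vector $u\ne0$ on which the diagonal $W$ acts by $\sgn$. By Example \ref{eg:rank1},
\[
0<r(M)\|u\|^2=4\sum_{\alpha>0}\|\pi_\alpha u\|^2.
\]
All reflections are conjugate, so every $\pi_\alpha u$ is nonzero.

By the same example, $\theta_\ell(y)=\mu_L/\det(y,\ell)$ with $\mu_L\in\pi_\alpha M$, where $L=\ker\alpha$. Equation \eqref{eq:theta} gives $\sum_L\mu_L=0$ and $\mu_{wL}=\sgn(w)w\mu_L$. The numbers $(\mu_L,u)$ are therefore equal and sum to zero. Thus $\mu_L\perp\pi_\alpha u$, which forces $\mu_L=0$.
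\end{proof}

\subsection{Type $H_3$}
Here $W=\mathfrak A_5\times\{\pm1\}$. Let $\mathbf3=V$, let $\mathbf3'$ be its Galois conjugate, and let $\mathbf5=\operatorname{Sym}^2V-\mathbf1$. The characters $\mathbf1,\mathbf3,\mathbf3',\mathbf5$ take the value $1$ on reflections. The other irreducible characters are their sign twists, together with $\mathbf4$ and $\mathbf4'$, which vanish on reflections. If no $\chi_i$ is trivial, then $r(M)\ge15-3\cdot5=0$. So Theorem \ref{th:pos} holds.

\begin{Lemma}\label{lem:H3}
If $\chi_1\in\{\mathbf3,\mathbf3'\}$, $\chi_2\in\{\mathbf3,\mathbf3',\mathbf5\}$ and $\chi_3\in\{\mathbf3,\mathbf3',\mathbf4,\mathbf4',\mathbf5\}$, then $M$ is null.
\end{Lemma}

\begin{proof}
If all three dimensions equal $3$, then $r(M)=0$. So assume that some $\chi_j$ has dimension $4$ or $5$. Neither $\chi_1$ nor $\chi_2$ contains the sign character of $I_2(3)$. By Lemma \ref{lem:dih}(1) and \eqref{eq:reducible}, we have $\theta_\ell=0$ unless $L$ is a five-fold axis.

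Fix such an axis $L$ and a mirror $\ker\alpha\supset L$. By \eqref{eq:theta} for $W_L$, the function $\theta_\ell$ has at most simple poles, along the mirrors containing $L$. Its residue $(\alpha\theta_\ell)|_{\ker\alpha}$ is a nonzero scalar function times a vector $\mu\in\pi_\alpha M$.

The mirror $\ker\alpha$ contains exactly two five-fold axes. They are exchanged by a reflection $t\ne s_\alpha$ that commutes with $s_\alpha$. Take the residue along $\ker\alpha$ of the identity
\[
\sum_L(y\wedge\ell)\otimes\theta_\ell(y)=0,
\]
which follows from \eqref{eq:theta}. Only these two axes contribute, so $t\mu$ is proportional to $\mu$.

Let $U,U'$ be the two-dimensional representations of $W_L=I_2(5)$. Then
\[
\mathbf3=U+\mathbf1,\quad\mathbf3'=U'+\mathbf1,\quad
\mathbf4=\mathbf4'=U+U',\quad\mathbf5=U+U'+\mathbf1\quad\text{on }W_L.
\]
Suppose $\mu\ne0$. By Lemma \ref{lem:dih}(2), $\mu=u_1\otimes u_2\otimes u_3$, where $u_i$ spans the $(-1)$-eigenspace of $s_\alpha$ in the summand $U$ or $U'$ of $\chi_i$. Each $u_i$ must then be an eigenvector of $t$.

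The representation $\chi_j$ is defined over $\bbQ$. The $(-1)$-eigenspace of $s_\alpha$ in it is a plane, on which $t$ has trace $\frac12(\chi_j(t)-\chi_j(s_\alpha t))=0$. So the eigenlines of $t$ in this plane are rational. But the line $\bbC u_j$ is not rational, because Galois conjugation exchanges $U$ and $U'$. Hence $\mu=0$.

Thus $\theta_\ell$ has no poles. Being homogeneous of degree $-2$, it vanishes.
\end{proof}

\subsection{Type $H_4$}
Let $\mathrm{Har}_j$ be the space of spherical harmonics of degree $j$ on $V$, and denote Galois conjugation by a prime. The nontrivial irreducible characters that are positive on reflections have $\chi(1)=d^2$ and $\chi(s_\alpha)=d$, as follows.
\[
\begin{array}{c|c|c|c|c|c}
d&2&3&4&5&6\\\hline
\chi&V,\ V'&\mathrm{Har}_2,\ \mathrm{Har}_2'&\mathrm{Har}_3,\ V\otimes V'&\mathrm{Har}_4&\mathrm{Har}_5
\end{array}
\]
Suppose that $r(M)<0$ and no $\chi_i$ is trivial. Then all three characters are in this table, and
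\[
r(M)=60\Big(1-\frac1{d_1}-\frac1{d_2}-\frac1{d_3}\Big)<0.
\]
After reordering, $(d_1,d_2,d_3)$ is $(2,2,d)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.

For $(2,2,6)$, the element $-1\in W$ acts on $M$ by $-1$. Since $\theta$ is equivariant and of even degree, it vanishes.

In the other cases $\chi_3\ne\mathrm{Har}_5$. Then no $\chi_i$ contains the sign character of $I_2(5)$: that character first occurs in polynomials of degree $5$, and it does not occur in $(U+2\cdot\mathbf1)\otimes(U'+2\cdot\mathbf1)$. Likewise $\chi_1$ and $\chi_2$ do not contain the sign character of $I_2(3)$. We now check that $M$ is null for each maximal parabolic subgroup.
\begin{itemize}
\item For $A_2\times A_1$ and $I_2(5)\times A_1$, use \eqref{eq:reducible}.
\item For $A_3$, use Lemma \ref{lem:red}(2), Lemma \ref{lem:dih}(1) and \eqref{eq:reducible}.
\item For $H_3$, the constituents of $\chi_1$ lie in $\{\mathbf1,\mathbf3,\mathbf3'\}$, and those of $\chi_2$ lie in $\{\mathbf1,\mathbf3,\mathbf3',\mathbf5\}$. The sign twists of $\mathbf1,\mathbf3,\mathbf3',\mathbf5$ contain the sign character of $I_2(5)$, so they do not occur in $\chi_3$. Now use Lemma \ref{lem:H3} and Lemma \ref{lem:red}(2).
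\end{itemize}
By Lemma \ref{lem:red}(2), $M$ is null. This completes the proof of Theorem \ref{th:pos}.\qed

\appendix

\section{Proof of Proposition \ref{prop:rank}}\label{app}

Let $W$ be a Weyl group. In this appendix $\sigma_w=e^{-h|w|}\widetilde T_w^{\otimes3}$. Consider the block matrix $\mathbf B(h)=(\sigma_{u^{-1}u'})_{u,u'\in W}$. It commutes with left translation of the indices, and its restriction to the invariant vectors is $\Omega(e^{2h})$. The ranks of this summand and of its complement are lower semicontinuous in $h$. So it is enough to prove that the rank of $\mathbf B(h)$ is constant for real $h\ne0$.

On the trivial bundle over $\Vreg$ with fiber $\bbC[W^3]$, consider the flat equivariant connection
\[
\nabla_\varkappa=d+\varkappa\sum_{\alpha>0}r_\alpha\,d\log\alpha,\qquad\varkappa=\frac h{\pi i}.
\]
It has regular singularities. It is the tensor product of $d+\varkappa\,d\log\delta$ with three copies of the connection $d-\varkappa\sum s_\alpha\,d\log\alpha$ on $\bbC[W]$. The monodromy of the latter factors through $\mathcal H$ \cite[\S4]{BMR98}. It is the regular representation for all real $h$, because it is so at $h=0$ and $\mathcal H$ is semisimple for all real $h$. Hence the braid group generators act in the monodromy of $\nabla_\varkappa$ by the $\sigma_s$. (The opposite orientation convention replaces $h$ by $-h$, which does not affect the argument.)

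Let $\mathrm{IC}_\varkappa$ be the intermediate extension to $V_\bbC$ of the local system of flat sections.

\begin{Lemma}\label{lem:IC}
The rank of $\mathbf B(h)$ is determined by the characteristic cycle of $\mathrm{IC}_\varkappa$.
\end{Lemma}

\begin{proof}
We use the theorem of Kapranov and Schechtman \cite[Theorem 8.1 and \S9]{KS16}, in the form given by Bapat \cite[\S\S2, 4]{Bap18}. Perverse sheaves $\mathcal F$ on $V_\bbC$, smooth along the stratification by mirrors, are equivalent to finite-dimensional spaces $E$ with idempotents $e_F$ indexed by the real faces. The face $0$ gives the identity, and the relations are:
\begin{itemize}
\item $e_Fe_{F'}=e_{F'}e_F=e_{F'}$ if $F\subset\overline{F'}$;
\item $e_Fe_{F'}e_{F''}=e_Fe_{F''}$ if a segment meets $F,F',F''$ in this order;
\item $e_Fe_{F'}e_F$ is invertible on $e_FE$ if $F,F'$ are adjacent faces with the same span.
\end{itemize}
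Here $E$ is the stalk at $0$ of the only nonzero cohomology sheaf of $R\Gamma_V(\mathcal F)$. On $\Vreg$, the sheaf corresponds to the local system with fiber $e_CE$ over the chamber $C$. For adjacent chambers, $e_C:e_{C'}E\to e_CE$ is the transport along a half turn around their common wall.

For a face $F$ and a chamber $C$, let $C'$ be the first chamber met by a segment from $F$ to $C$. The relations give $e_Fe_C=e_{C'}e_C$ and $e_Ce_F=e_Ce_{C'}$. Thus $E'=\sum_Ce_CE$ and $E''=\bigcap_C\ker e_C$ are subobjects. Both $E/E'$ and $E''$ are supported on the mirrors, so they vanish for $\mathcal F=\mathrm{IC}_\varkappa$. Therefore $\dim E$ is the rank of the composite
\[
\bigoplus_Ce_CE\longrightarrow E\longrightarrow\bigoplus_Ce_CE.
\]
By the second relation, its entries are the transports along minimal galleries. After the fibers are identified by the action of $W$, this matrix is $\mathbf B(h)$.

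Finally, $\dim E$ is, up to sign, the Euler characteristic of the stalk $R\Gamma_V(\mathcal F)_0$. It depends only on the class of $\mathcal F$ in the Grothendieck group of $\bbR$-constructible complexes. That class is determined by the characteristic cycle \cite[\S9.7]{KaS90}.
\end{proof}

The last step follows Simpson's use of the Gelfond--Schneider theorem \cite{Sim93}.

\begin{proof}[Proof of Proposition \ref{prop:rank}]
The entries of $\mathbf B(h)$ lie in $\mathbb Z[e^{\pm h}]$. Its rank is therefore maximal for all but finitely many real $h$, and in particular whenever $e^h$ is transcendental.

Let $h\ne0$ be real, with $e^h=e^{\pi i\varkappa}$ algebraic. The number $\varkappa$ is not real, so it is transcendental by the Gelfond--Schneider theorem. Choose a real $h'$ such that $\mathbf B(h')$ has maximal rank and $\varkappa'=h'/\pi i$ is transcendental. Some field automorphism of $\bbC$ sends $\varkappa$ to $\varkappa'$.

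The mirrors and the matrices $r_\alpha$ are defined over $\bbQ$. Hence this automorphism carries the minimal extension of $\nabla_\varkappa$, as an algebraic $\mathcal D$-module, to that of $\nabla_{\varkappa'}$. Their characteristic cycles are combinations of conormal bundles of intersections of mirrors, and each of these is fixed by the automorphism. So the two cycles coincide. By the Riemann--Hilbert correspondence, they are the characteristic cycles of $\mathrm{IC}_\varkappa$ and $\mathrm{IC}_{\varkappa'}$. Lemma \ref{lem:IC} now shows that $\mathbf B(h)$ has maximal rank.
\end{proof}

\end{document}
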